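# Random billiards in affine Weyl groups and Macdonald polynomials near q = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant showed that a reduced random billiard trajectory in an affine Weyl group has a limiting direction, and computed it for one initial direction in type A. We solve a family of billiards that contains his example and exists for every affine Weyl group, every rational initial direction and every Hecke parameter $0\le t<1$. The velocity is a logarithmic derivative of a Macdonald polynomial at $q=1$, and the expansion at $q=1$ gives all higher cumulants. We also remove the symmetrization from Defant's formula for the final chamber. As a limiting case, we obtain the direction of Lam's weighted reduced random walk in all types, including the exceptional ones.

## 1. Introduction

### 1.1 Previous results

Lam [L] expressed the limiting direction and final chamber of the reduced random walk through the stationary law of a Markov chain on the finite Weyl group. Ayyer and Linusson [AL] computed the direction in type A. Aas, Ayyer, Linusson and Potka [AALP] treated types B, C and D case by case, with steps weighted by Kac or dual Kac labels. Bufetov and Pahuja [BP] recently extended the type A result to $t>0$.

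In types A and C, the stationary laws are described by Macdonald and Koornwinder polynomials [CGW, CGGW], and at $t=0$ with equal rates by multiline queues [FM, MV].

Defant [D] introduced the billiard version. He proved that a limiting direction exists (Theorem 1.3), and computed it in type A for the initial direction $(1,\dots,1,1-d)\in\mathbb R^d$ (Theorem 1.8). He found the law of the final chamber only after averaging over two opposite initial directions (Theorems 1.4 and 1.9). In §§8.1–8.3 he asks for other groups and directions, for the unaveraged chamber law, and for rates of convergence. We address all three questions.

### 1.2 The models

Let $\Phi$ be an irreducible reduced root system in an $n$-dimensional Euclidean space $V$. Write $\tilde\alpha$ for its highest root, $W$ for its Weyl group, $w_0$ for the longest element and $C$ for the open dominant chamber. The group $\widetilde W=Q^\vee\rtimes W$ is generated by the reflections $s_0,\dots,s_n$ in the walls of the open fundamental alcove $A$. For $u\in\widetilde W$, let $\bar u\in W$ be its linear part and put $[u]=u(0)$.

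Choose inward normals $\alpha_0,\dots,\alpha_n$ to the walls, and a lattice $L$, in one of the three ways of [M1, §1.4]:

- **(I)** $\alpha_1,\dots,\alpha_n$ are the simple roots, $\alpha_0=-\tilde\alpha$, and $L$ is the weight lattice.
- **(II)** $\alpha_1,\dots,\alpha_n$ are the simple coroots, $\alpha_0=-\tilde\alpha^\vee$, and $L$ is the coweight lattice.
- **(III)** $\Phi=C_n$, $\alpha_0=-e_1$, $\alpha_i=e_i-e_{i+1}$ for $0<i<n$, $\alpha_n=e_n$, and $L=\mathbb Z^n$.

Let $R$ be the root system with simple roots $\alpha_1,\dots,\alpha_n$. Let $a_i$ be the affine function with gradient $\alpha_i$ that vanishes on wall $i$.

Fix $t\in[0,1)$ and put $t_i=t$ and $b_i=1-t$. In case (III), however, $t_0,t_n\in[0,1)$ and $b_0,b_n\ge0$ are arbitrary. In every case, conjugate simple reflections have equal parameters. Define
$$\phi_i(z)=\frac{1-z^2}{1+b_iz-t_iz^2}.$$
This function maps $(0,1)$ into $(0,1)$. In cases (I) and (II) it equals $(1-z)/(1-tz)$.

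A *schedule* is an $N$-periodic sequence $(i_k,p_k)_{k\ge1}$ with $0<p_k<1$, in which every index $0,\dots,n$ occurs. It defines two walks on $\widetilde W$, started at the identity. At step $k$, with $i=i_k$, each walk moves from $u$ to $us_i$ or stays at $u$.

- The *reduced walk* $X$ moves with probability $p_k$ if $\ell(us_i)>\ell(u)$, and with probability $t_ip_k$ otherwise.
- The *oriented walk* $Y$ moves with probability $p_k$ if $\bar u\alpha_i$ is a negative root (an *upward* move), and with probability $t_ip_k$ otherwise.

Now take $0\ne\eta\in Q^\vee$ and $z_0\in A$ such that the segment from $z_0$ to $z_0+\eta$ meets no intersection of two hyperplanes. It passes through alcoves $g_0A,\dots,g_NA$, where $g_k=s_{i_1}\cdots s_{i_k}$ and $g_N$ is translation by $\eta$. A beam sent along it hits walls labelled $i_1,i_2,\dots$ periodically, however it reflects. With all $t_i=0$ and $p_k=p$, the walk $X$ is Defant's reduced billiard and $Y$ is his affine Grassmannian billiard.

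The normal $\beta_k=-\bar g_{k-1}\alpha_{i_k}$ to the $k$-th hyperplane satisfies $\langle\beta_k,\eta\rangle>0$. Call $\xi\in V$ *admissible* if $\langle\beta_k,\xi\rangle>0$ for all $k$. The **$(\eta,\xi)$-billiard** is the schedule with
$$p_k=\phi_{i_k}\big(e^{-\langle\beta_k,\xi\rangle}\big).$$
For $\xi=s\eta$ with $s>0$, this depends only on the class of the hyperplane and the angle of incidence.

Call $\eta$ *minuscule* if $\langle R,\eta\rangle\subseteq\{0,\pm c\}$ for some $c>0$. In cases (I) and (II) with $t=0$, the choice $\xi=-c^{-1}\log(1-p)\,\eta$ then gives exactly Defant's model with constant $p$. This covers the following directions and their $W$-conjugates:

- every fundamental direction in type A;
- $e_1$ and $e_1+\dots+e_n$ in both types B and C;
- the minuscule directions of $D_n$, $E_6$ and $E_7$.

### 1.3 New results

We show in §2 that $(\bar Y_{mN})_m$ is an irreducible aperiodic chain on $W$. Let $\pi$ be its stationary law, and let $\pi'$ be the corresponding law for the reversed schedule. The limit
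$$\Lambda(\theta)=\lim_{m\to\infty}\tfrac1m\log\mathbb E\,e^{\langle\theta,[Y_{mN}]\rangle}$$
is analytic. Its derivatives $\kappa_r(\lambda_1,\dots,\lambda_r)=\partial_{\lambda_1}\cdots\partial_{\lambda_r}\Lambda(0)$ are the cumulants per period. Define the velocity $v$ by $\kappa_1(\lambda)=\langle\lambda,v\rangle$.

**Theorem 1.** *For every schedule, $v\in C$ and $\kappa_2$ is positive definite. Almost surely $X_kA$ eventually stays in one chamber $w_*C$, and $w_*^{-1}[X_{mN}]/m\to v$. Moreover,*
$$\frac{w_*^{-1}[X_{mN}]-mv}{\sqrt m}\Rightarrow\mathcal N(0,\kappa_2),\qquad \mathbb P(w_*=w)=\pi'(w_0w^{-1}).$$

Defant's group elements are the inverses of ours. In his notation the last formula reads $\mathbb P(w_*=w)=N_\eta\,\zeta_{-\eta}(w^{-1}w_0,0)$. Averaging it over $\pm\eta$ gives his Theorem 1.4.

Write $x^\mu=e^{\langle\mu,\xi\rangle}$. For dominant $\lambda\in L$, let $P_\lambda(\xi;q)$ be the monic symmetric Macdonald polynomial, or the Koornwinder polynomial in case (III). It is the sum of the polynomials $F_\mu(\xi;q)$, $\mu\in W\lambda$, defined in §3.

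**Theorem 2 (main theorem).**

*(a) The $F_\mu$ are regular at $q=1$, and $P_\lambda(\xi;1)>0$ for all $\xi\in V$. For dominant $\lambda_1,\dots,\lambda_r\in L$, put $\lambda_I=\sum_{i\in I}\lambda_i$. Then the following limit exists:*
$$\Psi_{\lambda_1,\dots,\lambda_r}(\xi)=\lim_{q\to1}\,(1-q)^{1-r}\sum_{I\subseteq\{1,\dots,r\}}(-1)^{r-|I|}\log P_{\lambda_I}(\xi;q).$$

*(b) For every $(\eta,\xi)$-billiard and every $\lambda\in L\cap C$,*
$$\pi(w)=\frac{F_{w^{-1}\lambda}(\xi;1)}{P_\lambda(\xi;1)},\qquad \mathbb P(w_*=w)=\frac{F_{ww_0\lambda}(-\xi;1)}{P_\lambda(-\xi;1)}.$$

*(c) For every $(\eta,\xi)$-billiard and every $r\ge1$,*
$$\kappa_r(\lambda_1,\dots,\lambda_r)=\partial_\eta\Psi_{\lambda_1,\dots,\lambda_r}(\xi).$$
*In particular, $\langle\lambda,v\rangle=\partial_\eta\log P_\lambda(\xi;1)$.*

Define $m_i>0$ by $\sum_i 2m_ia_i/|\alpha_i|^2\equiv1$. In case (II) these are the Kac labels. In case (I), with $|\tilde\alpha|^2=2$, they are the dual Kac labels. Consider the continuous-time versions of $X$ and $Y$, with rates $\mathsf r_i$ and $t_i\mathsf r_i$ in place of $p_k$ and $t_ip_k$, where $\mathsf r_i=2m_i/(1+b_i-t_i)$. In cases (I) and (II) with $t=0$, we have $\mathsf r_i=m_i$, and $X$ is Lam's weighted walk.

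**Theorem 3.** *In continuous time, Theorem 1 holds with periods replaced by units of time and with $\pi'=\pi$. The formulas of Theorem 2(b) hold with $\xi=0$. If $\Delta$ denotes the Laplacian, then*
$$\kappa_r(\lambda_1,\dots,\lambda_r)=\tfrac1n\,\Delta\Psi_{\lambda_1,\dots,\lambda_r}(0).$$

Section 6 makes these formulas explicit and proves an integrality property predicted by Lam. For constant $p$ and non-minuscule $\eta$, Theorem 1 applies, but we obtain no closed formula for $v$.

Deriving stationarity from exchange equations is a known method [CGW, CGGW, D]. Cantini [Ca] computed open ASEP currents from Koornwinder polynomials. Finn and Vanicat [FV] used $q$ to count that current, and conjectured a limit formula for its cumulant generating function. In type A, the existence of $\Psi$ is Dołęga's strong factorization theorem [Do].

## 2. Proof of Theorem 1

### 2.1 The oriented walk

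Define the $W\times W$ matrix
$$M(\theta)_{w,w'}=\mathbb E\big[e^{\langle\theta,[Y_N]\rangle}\,\mathbf 1_{\{\bar Y_N=w'\}}\mid Y_0=w\big].$$
The rules for $Y$ are translation invariant, so $M(\theta)^m$ describes $m$ periods. We use the following observation repeatedly.

**(G)** During one period, $Y$ stands still with probability at least $\prod_{k=1}^N\min(p_k,1-p_k)$. With at least the same probability, it makes one prescribed upward move and no other move. The same holds for $X$ and length-increasing moves.

A segment with direction in $C$ crosses every hyperplane upward. So from any $w\in W$, the walk can reach every $u$ with $[u]$ deep enough in $C$. Hence $M(\theta)$ is primitive, and $e^{\Lambda(\theta)}$ is its Perron eigenvalue. The usual limit theorems for finite Markov chains give, from any starting point,
$$\frac{[Y_{mN}]}m\to v\ \text{ a.s.},\qquad \frac{[Y_{mN}]-mv}{\sqrt m}\Rightarrow\mathcal N(0,\kappa_2),\qquad \bar Y_{mN}\Rightarrow\pi. \tag{1}$$

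Suppose $\kappa_2(\theta,\theta)=0$. By the standard degeneracy criterion, $\langle\theta,[Y_N]-[Y_0]-v\rangle=f(\bar Y_N)-f(\bar Y_0)$ for some function $f$ on $W$. Standing still gives $\langle\theta,v\rangle=0$. Then $\theta$ is orthogonal to every lattice point deep in $C$, so $\theta=0$.

**Lemma 4.** $v\in C$.

*Proof.* Fix a simple root $\alpha$. Number the hyperplanes orthogonal to $\alpha$ increasingly as $H_l$, $l\in\mathbb Z$, with $A$ between $H_0$ and $H_1$. Their reflections generate a group $\Gamma$ that acts simply transitively on the strips between them and preserves the parity of $l$. Write $Y_k=d_kZ_k$, where $d_k\in\Gamma$ and $Z_kA$ lies between $H_0$ and $H_1$. Let $\sigma_k$ be the index of the lower boundary of the strip containing $Y_kA$.

For $e\in\{0,1\}$, call $k$ an *$e$-time* if wall $i_k$ of $Z_{k-1}A$ lies in $H_e$. At such times $Z$ does not move. At all other times $d_k=d_{k-1}$, and the probability that $Z$ moves does not depend on $d_{k-1}$. This is because $s_\alpha$ preserves the sign of every root not proportional to $\alpha$.

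Conditionally on the whole path $Z$, therefore, $\sigma$ is a Markov chain that moves only at $e$-times. At such a time it increases with probability $p_k$ if $\sigma_{k-1}\not\equiv e\pmod 2$, and decreases with probability $t^{(e)}p_k$ if $\sigma_{k-1}\equiv e$. Here $t^{(e)}<1$ is the parameter of the reflection in $H_e$.

Put
$$c_0=\frac{t^{(0)}}{1+t^{(0)}}<\frac12<c_1=\frac1{1+t^{(1)}},\qquad c=\frac{c_0+c_1}2.$$
Let $y_k=\mathbb P(\sigma_k\text{ odd}\mid Z)$ and $\delta_k=\mathbb E[\sigma_k-\sigma_{k-1}\mid Z]$. At an $e$-time, with $\gamma=p_k(1+t^{(e)})\in(0,2)$, we have
$$y_k-c_e=(1-\gamma)(y_{k-1}-c_e),\qquad \delta_k=(-1)^e(y_{k-1}-y_k).$$
Expanding the squares gives
$$(c_1-c_0)\delta_k=\gamma(2-\gamma)(y_{k-1}-c_e)^2+(y_k-c)^2-(y_{k-1}-c)^2. \tag{2}$$

An *alternation* is a $0$-time $k$ followed by a $1$-time $k'$, with no $0$- or $1$-time between them. For an alternation,
$$|y_{k-1}-c_0|+|y_{k'-1}-c_1|\ge|y_k-c_0|+|y_k-c_1|\ge c_1-c_0.$$
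Sum (2) over time. The last two terms telescope, and $\gamma$ takes finitely many values. So $\mathbb E\sigma_{mN}$ is at least a positive constant times the expected number of alternations, minus $O(1)$.

By (G), from any state, $Y$ crosses three consecutive $H_l$ within a bounded time with probability bounded below. This produces an alternation. Thus $\mathbb E\sigma_{mN}$ grows linearly in $m$, and $\langle\alpha,v\rangle>0$. ∎

### 2.2 Coupling the two walks

This step follows the type A argument of [BP]. Drive all walks by the same independent uniform variables $U_k$.

Suppose that the closure of $uA$ lies in $C$, and let $w\in W$. A move $wu\to wus_i$ increases length exactly when it crosses its hyperplane away from the origin. This happens exactly when $u\to us_i$ is upward.

Let $E(m,w,u)$ be the event that $X_{mN}=wu$ and that the oriented walk $Y^{m,u}$, started from $u$ at time $mN$, keeps its closed alcove inside $C$ forever. On this event $X_k=wY^{m,u}_k$ for all $k\ge mN$. Let $E$ be the union of these countably many events.

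By (1), Lemma 4 and translation invariance, the condition on $Y^{m,u}$ has probability at least $1/2$ once $uA$ is far enough inside $C$. From any alcove of $wC$, a segment with direction in $wC$ reaches this depth by a bounded number of length-increasing moves. So (G) shows that $\mathbb P(E\mid U_1,\dots,U_{mN})$ is bounded below by a positive constant. Lévy's zero–one law gives $\mathbb P(E)=1$. This proves the almost sure statements.

By the Markov property, the limit laws in (1) hold conditionally on any event of positive probability determined by finitely many $U_k$. By approximation, they hold conditionally on any event of positive probability. Partition $E$ into subsets of the events $E(m,w,u)$. We obtain the central limit theorem, together with
$$w_*^{-1}\bar X_{mN}\Rightarrow\pi. \tag{3}$$

### 2.3 The final chamber

We use inversion, as in [L, D]. The Hecke algebra of $\widetilde W$ has a basis $T_u$ with
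$$T_uT_{s_i}=\begin{cases}T_{us_i},&\ell(us_i)>\ell(u),\\ t_iT_{us_i}+(1-t_i)T_u,&\text{otherwise.}\end{cases}$$
The law of $X_{mN}$ is given by the coefficients of $\prod_{k\le mN}(1-p_k+p_kT_{s_{i_k}})$. The map $T_u\mapsto T_{u^{-1}}$ is an anti-automorphism. So $X_{mN}$ has the law of $(X'_{mN})^{-1}$, where primes refer to the reversed schedule.

Put $u=X'_{mN}$. With probability tending to one, $[u]\in w'_*C$, and then
$$[u^{-1}]=-\bar u^{-1}[u]\in\big((w'_*)^{-1}\bar u\big)^{-1}w_0C.$$
By (3) for the reversed schedule, $w_*$ has the law of $y^{-1}w_0$ with $y\sim\pi'$. This completes the proof of Theorem 1. ∎

## 3. Macdonald polynomials at q = 1

### 3.1 The exchange equation

Put $q=e^\epsilon$ and let $\widetilde W$ act on $V$ by $u*\xi=\bar u\xi+\epsilon[u]$. Set $x^{a_i}=q^{a_i(0)}x^{\alpha_i}$ and $(s_if)(\xi)=f(s_i*\xi)$. Then
$$s_ix^\mu=x^\mu(x^{a_i})^{-\langle\mu,\alpha_i^\vee\rangle}=q^{\langle\mu,[s_i]\rangle}x^{\bar s_i\mu}.$$
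Define
$$D_i=1+\phi_i(x^{a_i})^{-1}(s_i-1).$$
In terms of the Demazure–Lusztig operators of [M1, §4.3], $D_i=\tau_iT_i+1-t_i$, where $t_i=\tau_i^2$ and $b_i=\tau_i(1/\tau_i'-\tau_i')$.

For dominant $\lambda\in L$, let $U_{<\lambda}$ be the span of the $x^{w\nu}$, where $w\in W$ and $\nu$ is dominant and strictly below $\lambda$ in the dominance order of $R$. We use one result from Macdonald theory.

**Fact** [M1, §§5.2, 5.4, 5.7]. *For generic parameters, the span $\mathcal E_\lambda$ of the nonsymmetric Macdonald polynomials $E_\mu$, $\mu\in W\lambda$, is stable under $T_0,\dots,T_n$ and contains $P_\lambda$. Modulo $U_{<\lambda}$, the $E_\mu$ are unitriangular combinations of the $x^\mu$, $\mu\in W\lambda$.*

Thus $\mathcal E_\lambda$ has a unique basis with $F_\mu\in x^\mu+U_{<\lambda}$, and $P_\lambda=\sum_\mu F_\mu$. Let $F=(F_\mu)_{\mu\in W\lambda}$ be the corresponding row vector.

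With $z=x^{a_i}$ and $d=\langle\mu,\alpha_i^\vee\rangle$, we have
$$D_ix^\mu=x^\mu\big(1+\phi_i(z)^{-1}(z^{-d}-1)\big).$$
The bracket is a Laurent polynomial in $z$, since $d$ is even whenever $b_i\ne1-t_i$. Its extreme coefficients follow from the limits $1/\phi_i\to1$ at $0$ and $1/\phi_i\to t_i$ at $\infty$. The other terms of $D_ix^\mu$ have exponents strictly between $\mu$ and $\bar s_i\mu$, so they lie in $U_{<\lambda}$. By the Fact,
$$D_iF_\mu=\begin{cases}(1-t_i)F_\mu+q^{\langle\mu,[s_i]\rangle}F_{\bar s_i\mu},&d>0,\\ F_\mu,&d=0,\\ t_i\,q^{\langle\mu,[s_i]\rangle}F_{\bar s_i\mu},&d<0.\end{cases} \tag{4}$$

Put $h_i(\nu)=1$ if $\langle\nu,\alpha_i\rangle<0$, and $h_i(\nu)=t_i$ otherwise. Then (4) says that $D_iF=FK_i$, where
$$K_i(\nu,\mu)=(1-h_i(\nu))\,\mathbf 1_{\mu=\nu}+h_i(\nu)\,q^{-\langle\nu,[s_i]\rangle}\,\mathbf 1_{\mu=\bar s_i\nu}.$$
Equivalently, $F(s_i*\xi)=F(\xi)\big(1+\phi_i(x^{a_i})(K_i-1)\big)$.

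Apply this successively at the points $g_{k-1}^{-1}*\xi$. There $x^{a_{i_k}}$ takes the value $z_k=e^{-\langle\beta_k,\xi\rangle+l_k\epsilon}$, for a constant $l_k$. Since $g_N^{-1}*\xi=\xi-\epsilon\eta$, we obtain
$$F(\xi-\epsilon\eta)=F(\xi)M_\lambda(\xi,\epsilon),\qquad M_\lambda=\prod_{k=1}^N\big(1+\phi_{i_k}(z_k)(K_{i_k}-1)\big), \tag{5}$$
with the factors ordered from left to right.

To interpret $M_\lambda$, let $M(\xi,\epsilon,\theta)$ be the matrix of §2.1 with $p_k=\phi_{i_k}(z_k)$. Let $\Pi$ be the $0$–$1$ matrix of the map $W\to W\lambda$, $w\mapsto w^{-1}\lambda$.

Put $\nu=\bar u^{-1}\lambda$. A move $u\to us_i$ changes $\nu$ to $\bar s_i\nu$ and increases $\langle\lambda,[u]\rangle$ by $\langle\nu,[s_i]\rangle$. If $\langle\nu,\alpha_i\rangle=0$, it changes neither. Otherwise it is upward exactly when $\langle\nu,\alpha_i\rangle<0$. Therefore
$$M(\xi,\epsilon,-\epsilon\lambda)\,\Pi=\Pi\,M_\lambda(\xi,\epsilon). \tag{6}$$
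In particular, for admissible $\xi$, the matrix $M_\lambda(\xi,0)$ is stochastic and irreducible, with stationary law $\pi\Pi$.

### 3.2 Regularity and positivity

**Lemma 5.** *The coefficients of $F$ are analytic in $\epsilon$ and the free parameters, near $\epsilon=0$ and any parameter values allowed in §1.2. Moreover, $P_\lambda(\xi;1)>0$ on $V$.*

*Proof.* Choose $\eta\in C\cap Q^\vee$. The $\beta_k$ are then positive, every positive root of $R$ occurs among them, and the admissible cone is $C$. Let $\mathbf 1$ be the all-ones column vector. Equation (5) implies
$$\frac{F(\xi-\epsilon\eta)-F(\xi)}{\epsilon}\,\mathbf 1=F(\xi)\,\frac{M_\lambda(\xi,\epsilon)\mathbf 1-\mathbf 1}{\epsilon}. \tag{7}$$

Regard (5) and (7), for all $\xi\in C$, as a linear system for the finitely many coefficients of the polynomials $F_\mu-x^\mu\in U_{<\lambda}$. Each equation has coefficients analytic near the given parameter point. At $\epsilon=0$, the associated homogeneous system is
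$$G(\xi)=G(\xi)M_\lambda(\xi,0),\qquad \partial_\eta G(\xi)\mathbf 1=G(\xi)J(\xi), \tag{8}$$
where the entries of $G$ lie in $U_{<\lambda}$. By (6), $J_{w^{-1}\lambda}=\mathbb E[\langle\lambda,[Y_N]\rangle\mid Y_0=w]$.

We claim that (8) forces $G=0$. Suppose not. For generic $\zeta\in C$, one exponent $\nu$ dominates:
$$G(s\zeta)=e^{s\langle\nu,\zeta\rangle}(g+o(1))\quad(s\to\infty),\qquad g\ne0.$$
In this limit every $p_k$ tends to $1$. Writing $M^\infty$ and $J^\infty$ for the limits, we get
$$g=gM^\infty,\qquad \langle\nu,\eta\rangle\,g\mathbf 1=gJ^\infty.$$

Let $\mu_k\in W\lambda$ be the state after $k$ steps of the chain with all $p_k=1$. Put $\hat\mu_k=\bar g_k\mu_k$, so that $\hat\mu_0=\mu_0$ and $\hat\mu_N=\mu_N$. If $\langle\hat\mu_{k-1},\beta_k\rangle\ge0$, then $\hat\mu_k=\hat\mu_{k-1}$. Otherwise $\hat\mu_k=s_{\beta_k}\hat\mu_{k-1}$ with probability $1-t_{i_k}>0$, and $\hat\mu_k=\hat\mu_{k-1}$ with the remaining probability.

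Each change strictly increases $\langle\hat\mu,\eta\rangle$. Hence $\lambda$ is absorbing for $M^\infty$ and every other state is transient. So $g$ is supported at $\lambda$.

When all $p_k=1$, the walk started at the identity goes straight, so $J^\infty_\lambda=\langle\lambda,\eta\rangle$. It follows that $\langle\nu,\eta\rangle=\langle\lambda,\eta\rangle$. This is impossible, because $\lambda-\nu$ is a nonzero sum of simple roots. The claim follows.

Thus finitely many of the equations form a square system whose determinant is nonzero at the given point. For generic parameters, $F$ solves this system. Cramer's rule gives the analyticity.

Now put $\epsilon=0$ in (5) and (7). On $C$ we get $F=P_\lambda\cdot\pi\Pi$ and $\partial_\eta P_\lambda=P_\lambda\cdot\pi\Pi J$. Since $J$ is bounded, $|\partial_\eta P_\lambda|\le\text{const}\cdot|P_\lambda|$ on $\overline C$.

For $\xi\in\overline C$, we have $P_\lambda(\xi+s\eta;1)>0$ for large $s$, because $x^\lambda$ dominates. Grönwall's inequality rules out a zero at any $s\ge0$. So $P_\lambda(\xi;1)>0$ on $\overline C$, and hence on $V$ by symmetry. ∎

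**Proof of Theorem 2(b).** Take any $\eta$ and admissible $\xi$. Setting $\epsilon=0$ in (5) gives $F/P_\lambda=\pi\Pi$. For $\lambda\in C$ the map $w\mapsto w^{-1}\lambda$ is bijective, which proves the first formula. The reverse of the $(\eta,\xi)$-schedule is the $(-\eta,-\xi)$-schedule, so the second formula follows from Theorem 1. ∎

## 4. Proof of Theorem 2(a) and (c)

Fix $\eta$. We work with formal power series in $(\epsilon,\theta)$ whose coefficients are smooth functions of admissible $\xi$. Let $\mathsf S=e^{-\epsilon\partial_\eta}$ be the shift operator. Consider the equations
$$e^{\Theta}\,\mathsf Sf=f\,M(\xi,\epsilon,\theta),\qquad f\mathbf 1=1, \tag{9}$$
for a row vector $f$ and a scalar $\Theta$ with zero constant term.

They have a unique solution. Indeed, in total degree zero they say that $f_0=\pi$. In total degree $d\ge1$ they say that $f_d\mathbf 1=0$ and that
$$\Theta_d\,\pi+f_d\big(1-M(\xi,0,0)\big)$$
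equals an expression in terms of lower degree. Since $1$ is a simple eigenvalue of $M(\xi,0,0)$, this determines $(\Theta_d,f_d)$ uniquely and smoothly in $\xi$.

The same uniqueness argument identifies two specializations of $\Theta$.

First, at $\epsilon=0$, equation (9) is the Perron eigenvector equation. Therefore
$$\Theta(\xi,0,\theta)=\Lambda(\theta). \tag{10}$$

Second, substitute $\theta=-\epsilon\lambda$ with $\lambda\in L$ dominant. By (6), the pair $(\Theta,f\Pi)$ solves the analogue of (9) for $M_\lambda(\xi,\epsilon)$. By (5) and Lemma 5, so does the pair $\big((\mathsf S-1)\log P_\lambda,\ F/P_\lambda\big)$. Therefore
$$\Theta(\xi,\epsilon,-\epsilon\lambda)=(\mathsf S-1)\log P_\lambda. \tag{11}$$

Put
$$B=\sum_I(-1)^{r-|I|}\log P_{\lambda_I}=\sum_{j\ge0}B_j(\xi)\,\epsilon^j.$$
By Lemma 5, each $B_j$ is analytic and $W$-invariant on $V$.

For a homogeneous polynomial $h$ of degree $d$, the sum $\sum_I(-1)^{r-|I|}h(\lambda_I)$ is zero if $d<r$, and equals $\partial_{\lambda_1}\cdots\partial_{\lambda_r}h$ if $d=r$. Taking the alternating sum of (11) and using (10) gives
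$$(\mathsf S-1)B=(-\epsilon)^r\kappa_r(\lambda_1,\dots,\lambda_r)+O(\epsilon^{r+1}).$$
Now $\mathsf S-1=-\epsilon\,(1-\tfrac\epsilon2\partial_\eta+\cdots)\,\partial_\eta$, and the middle factor is formally invertible. Hence
$$\partial_\eta B=(-\epsilon)^{r-1}\kappa_r(\lambda_1,\dots,\lambda_r)+O(\epsilon^r). \tag{12}$$

It remains to show that $B_j=0$ for $j<r-1$, so assume $r\ge2$. Applying (12) with some $\eta\in C$ gives $\partial_\eta B_j=0$ on $C$. Since $\sum_I(-1)^{r-|I|}\lambda_I=0$, we may replace each $P_{\lambda_I}$ in $B$ by $x^{-\lambda_I}P_{\lambda_I}$. Along the ray $\xi+s\eta$, this tends to $1$ coefficientwise in $\epsilon$ as $s\to\infty$. So $B_j$ is constant along the ray and tends to $0$. It therefore vanishes on $C$, and hence on $V$.

Since $1-q\sim-\epsilon$, the limit $\Psi$ exists and equals $(-1)^{r-1}B_{r-1}$. With Lemma 5 this proves (a). Equation (12), for arbitrary $\eta$, is (c). ∎

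## 5. Proof of Theorem 3

Realize the continuous-time walks with Poisson clocks of rates $2\mathsf r_i$, using $p_k=1/2$ at each ring. Observation (G) holds for unit time intervals, with a different constant. The proofs in §2 then apply, provided that in Lemma 4 we also condition on the clocks. The clocks are invariant in law under time reversal, so $\pi'=\pi$.

Next we show that, for any $\eta$ and any $i$,
$$\sum_{k\le N:\ i_k=i}\beta_k=m_i\,\eta. \tag{13}$$
Let $y$ be the vertex of $A$ opposite wall $i$. Then $s_jy=y$ for $j\ne i$, and the definition of $m_i$ gives $s_iy=y-\alpha_i/m_i$. So $g_ky-g_{k-1}y$ equals $\beta_k/m_i$ if $i_k=i$, and $0$ otherwise. These differences sum to $g_Ny-y=\eta$, which proves (13).

Take $\xi=s\eta$ with $s\downarrow0$. Since $\phi_i(e^{-s})=s\,\mathsf r_i/m_i+O(s^2)$, equation (13) gives
$$M(s\eta,0,\theta)=1+s|\eta|^2\mathcal L(\theta)+O(s^2),$$
where $\mathcal L(\theta)$ is the generator of $\bar Y$ with each jump weighted by $e^{\langle\theta,\text{displacement}\rangle}$.

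The matrix $(M-1)/(s|\eta|^2)$ is analytic near $(s,\theta)=(0,0)$, where it has $0$ as a simple eigenvalue. The corresponding eigenvalue and normalized eigenvector are therefore analytic in $(s,\theta)$. So the stationary law of the billiard converges to that of the continuous-time walk, and so do its cumulants after division by $s|\eta|^2$.

Finally, $\Psi$ is analytic and invariant under the irreducible reflection group $W$. Hence
$$\Psi(\xi)=\Psi(0)+\frac{\Delta\Psi(0)}{2n}|\xi|^2+O(|\xi|^3),$$
and $\partial_\eta\Psi(s\eta)/(s|\eta|^2)\to\Delta\Psi(0)/n$. Theorem 2 completes the proof. ∎

## 6. Explicit consequences

### 6.1 The case t = 0

Consider cases (I) and (II) with $t=0$. Let $\omega_1,\dots,\omega_n$ be the fundamental weights of $R$, let $\rho$ be their sum, and let $\mathfrak g$ be the simple Lie algebra with root system $R$. It is known that $P_{\omega_j}(\xi;1)$ is the character of a $\mathfrak g$-module $W_j$.

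- In case (I), $W_j$ is the fundamental Kirillov–Reshetikhin module [LNSSS].
- In case (II) with two root lengths, $W_j$ is a level-one twisted Demazure module [I]. Its character is the restriction of a fundamental Kirillov–Reshetikhin character of the simply laced algebra that folds to $\mathfrak g$ [CFS, FK].

**Corollary 6.** *Let $\mu$ run over the weights of $W_j$, with multiplicity.*

*(a) Defant's billiard with constant $p$ and a minuscule direction $\eta$, with $\langle R,\eta\rangle\subseteq\{0,\pm c\}$, has*
$$\langle\omega_j,v\rangle=\frac{\sum_\mu\langle\mu,\eta\rangle(1-p)^{-\langle\mu,\eta\rangle/c}}{\sum_\mu(1-p)^{-\langle\mu,\eta\rangle/c}}.$$

*(b) In every type, Lam's walk with Kac or dual Kac weights has*
$$\langle\omega_j,v\rangle=\frac{\sum_\mu|\mu|^2}{n\dim W_j}.$$

*(c) For the walks in (b), $\pi(w)/\pi(w_0)$ is a positive integer for every $w$, and*
$$\mathbb P(w_*=1)=\pi(w_0)=\prod_{j=1}^n\frac1{\dim W_j}.$$

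The integrality in (c) was predicted for all types in [L, Remark 1].

*Proof.* Parts (a) and (b) are the case $r=1$ of Theorems 2 and 3.

For (c), set $q=1$. For $i\ge1$, equation (4) gives $D_iF_{-\rho}=0$, that is, $s_iF_{-\rho}=x^{\alpha_i}F_{-\rho}$. So $x^\rho F_{-\rho}$ is $W$-invariant. Its exponents are nonnegative combinations of simple roots, and every $W$-orbit sums to zero. Hence $F_{-\rho}=x^{-\rho}$.

Equation (4) also gives
$$F_{\bar s_i\mu}=\frac{s_iF_\mu-F_\mu}{1-x^{\alpha_i}}\qquad\text{whenever }\langle\mu,\alpha_i\rangle>0,\quad 0\le i\le n.$$
These operators preserve integer coefficients. The steps $\mu\to\bar s_i\mu$ are the reversed moves of an irreducible chain, so they lead from $-\rho$ to every point of $W\rho$. Thus every $F_\mu(0;1)$ with $\mu\in W\rho$ is an integer. Theorem 2(a) with $r=2$ gives $P_\rho=\prod_jP_{\omega_j}$ at $q=1$. Now apply Theorem 3. ∎

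To evaluate (b), recall that the irreducible module $V_\nu$ satisfies
$$\tfrac1n\sum_\mu|\mu|^2=\dim V_\nu\,\frac{\langle\nu,\nu+2\rho\rangle}{\dim\mathfrak g}.$$
The decompositions of the Kirillov–Reshetikhin modules are tabulated in [Kl, HKOTY], from the fermionic formula proved in [DK]. We obtain the following table, with $|\tilde\alpha|^2=2$ and Bourbaki's numbering of $\Phi$. The denominators are the numbers $\dim W_j$.

| Type and weights | $(\langle\omega_j,v\rangle)_{j=1}^n$ |
|---|---|
| $G_2$, dual Kac | $\left(\frac27,\frac8{15}\right)$ |
| $G_2$, Kac | $3\left(\frac{12}{29},\frac28\right)$ |
| $F_4$, dual Kac | $\left(\frac{18}{53},\frac{1080}{1703},\frac{132}{299},\frac6{26}\right)$ |
| $F_4$, Kac | $2\left(\frac6{27},\frac{156}{378},\frac{2148}{3732},\frac{24}{79}\right)$ |
| $E_6$ | $\left(\frac6{27},\frac{24}{79},\frac{156}{378},\frac{2148}{3732},\frac{156}{378},\frac6{27}\right)$ |
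| $E_7$ | $\left(\frac{36}{134},\frac{372}{968},\frac{5400}{10451},\frac{479952}{640871},\frac{21144}{36080},\frac{684}{1673},\frac{12}{56}\right)$ |
| $E_8$ | $60\left(\frac{26}{4124},\frac{1722}{185877},\frac{140208}{11315621},\frac{495111538}{26994988264},\frac{4918530}{328909133},\frac{41933}{3658621},\frac{272}{34752},\frac1{249}\right)$ |

As a check, in type $D_4$ the formula gives $(\frac14,\frac{12}{29},\frac14,\frac14)$. In standard coordinates this is $v=(\frac14,\frac{19}{116},\frac5{58},0)$, which agrees with [AALP].

### 6.2 Type A

Let $W=\mathfrak S_d$. Then $P_{\omega_j}$ is the elementary symmetric polynomial $\mathsf e_j$. For Defant's billiard with $\eta=d(e_1+\dots+e_l)-l(1,\dots,1)$, Corollary 6(a) reads
$$v_1+\dots+v_j=\frac{\sum_a(da-lj)\binom la\binom{d-l}{j-a}(1-p)^{j-a}}{\sum_a\binom la\binom{d-l}{j-a}(1-p)^{j-a}}.$$
For $l=d-1$ this equals $pj(d-j)/(d-pj)$, which recovers [D, Theorem 1.8].

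The covariance is also explicit, for every $t$. For $a\ge b$, Pieri's rule [M2, VI.6] says
$$\mathsf e_a\mathsf e_b=\sum_{j=0}^{\min(b,d-a)}\frac{(q;t)_j\,(t^{a-b+j+1};t)_j}{(t;t)_j\,(qt^{a-b+j};t)_j}\,P_{\omega_{a+j}+\omega_{b-j}},$$
where $\omega_0=\omega_d=0$. Expanding to first order in $1-q$ and applying Theorem 2 gives
$$\kappa_2(\omega_a,\omega_b)=-\partial_\eta\sum_{j\ge1}\frac{1-t^{a-b+2j}}{(1-t^j)(1-t^{a-b+j})}\,\frac{\mathsf e_{a+j}\,\mathsf e_{b-j}}{\mathsf e_a\,\mathsf e_b}.$$
For $a=b$, the continuous-time version recovers the Derrida–Mallick diffusion constant of the ASEP on a ring [DM].

## References

[AALP] E. Aas, A. Ayyer, S. Linusson, S. Potka, Limiting directions for random walks in classical affine Weyl groups, *IMRN* (2023), 3092–3137.

[AL] A. Ayyer, S. Linusson, Correlations in the multispecies TASEP and a conjecture by Lam, *Trans. AMS* 369 (2017), 1097–1125.

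[BP] A. Bufetov, N. Pahuja, Periodic ASEP and random walks on affine Hecke algebra, arXiv:2609.10358.

[Ca] L. Cantini, Asymmetric simple exclusion process with open boundaries and Koornwinder polynomials, arXiv:1506.00284.

[CFS] V. Chari, G. Fourier, P. Senesi, Weyl modules for the twisted loop algebras, *J. Algebra* 319 (2008).

[CGGW] L. Cantini, A. Garbali, J. de Gier, M. Wheeler, Koornwinder polynomials and the stationary multi-species asymmetric exclusion process with open boundaries, arXiv:1607.00039.

[CGW] L. Cantini, J. de Gier, M. Wheeler, Matrix product formula for Macdonald polynomials, *J. Phys. A* 48 (2015).

[D] C. Defant, Random combinatorial billiards and stoned exclusion processes, arXiv:2406.07858.

[DK] P. Di Francesco, R. Kedem, Proof of the combinatorial Kirillov–Reshetikhin conjecture, *IMRN* (2008).

[DM] B. Derrida, K. Mallick, Exact diffusion constant for the one-dimensional partially asymmetric exclusion model, *J. Phys. A* 30 (1997).

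[Do] M. Dołęga, Strong factorization property of Macdonald polynomials and higher-order Macdonald's positivity conjecture, arXiv:1609.09686.

[FK] G. Fourier, D. Kus, Demazure modules and Weyl modules: the twisted current case, *Trans. AMS* 365 (2013).

[FM] P. Ferrari, J. Martin, Stationary distributions of multi-type totally asymmetric exclusion processes, *Ann. Probab.* 35 (2007).

[FV] C. Finn, M. Vanicat, Matrix product construction for Koornwinder polynomials and fluctuations of the current in the open ASEP, arXiv:1610.08320.

[HKOTY] G. Hatayama, A. Kuniba, M. Okado, T. Takagi, Y. Yamada, Remarks on fermionic formula, arXiv:math/9812022.

[I] B. Ion, Nonsymmetric Macdonald polynomials and Demazure characters, *Duke Math. J.* 116 (2003).

[Kl] M. Kleber, Combinatorial structure of finite dimensional representations of Yangians: the simply-laced case, arXiv:q-alg/9611032.

[L] T. Lam, The shape of a random affine Weyl group element and random core partitions, *Ann. Probab.* 43 (2015), 1643–1662.

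[LNSSS] C. Lenart, S. Naito, D. Sagaki, A. Schilling, M. Shimozono, A uniform model for Kirillov–Reshetikhin crystals II, *IMRN* (2017).

[M1] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge, 2003.

[M2] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.

[MV] O. Mandelshtam, J. Valencia-Porras, Type C multiline queues and the open-boundary TASEP, arXiv:2607.24637.
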